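\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{defn}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}{Lemma}
\def\C{{\cal C}}
\def\M{{\cal M}}
\def\bM{\overline{\cal M}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\tG{\widetilde\Gamma}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\pf{\noindent{\sc Proof:} }

\begin{document}
\title{Central Charge and Divisibility of Verlinde Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c$ be the central charge of a modular category and $q$ the denominator of $c/2$. Kong and Wen found that $q$ divides the dimension of the state space of a closed surface of genus $g\geq 3$. Ando and Thorngren conjectured that this remains true when non-abelian anyons are inserted. We prove the conjecture and show that the actual constraint is exponentially stronger. If $p\geq5$ is prime and $p^k$ exactly divides $q$, then every Verlinde number of genus $g\geq1$ has $p$-adic valuation at least $(g-1)\bigl(k-\frac{3p-1}{(p-1)^2}\bigr)$. The second factor cannot be raised above $k-\frac{2}{p-1}$, and for $k=1$ we determine the optimal power of $p$ in every genus. The estimate is derived from a theorem on arbitrary projective representations of mapping class groups: if the multiplier has order $q$, then $q^{g-2}$ divides the dimension, up to an explicit factor depending only on $g$.
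\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the relation between the framing anomaly of a three-dimensional topological field theory and the dimensions of its state spaces. In physical terms, one asks what a fractional thermal Hall conductance implies about the ground state degeneracy. For the electric Hall conductance the answer is classical: a denominator $q$ comes with a $q^g$-fold degeneracy in genus $g$ \cite{WN}. For the framing anomaly only a single factor of $q$ was known \cite{KW}, and with non-abelian insertions even this factor was stated as a conjecture \cite{AT}. We show that each handle contributes nearly a full factor of $q$.

Part I recalls what we need about modular categories and moduli spaces of curves. The theorems are stated in Section 4, where they are also compared with earlier work.

Sections 5 and 6 treat arbitrary projective representations of the mapping class group. We attach to such a representation a vector bundle on a compact variety and compute one of its Chern numbers. In Section 7 the result is applied to modular categories. Section 8 shows by examples that the bounds are optimal for primes which divide $q$ only once. For higher prime powers a bounded gap remains between our rate and the examples.

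The argument relies on the Hodge integrals conjectured by Faber \cite{Fab} and established in \cite{GP,LX,BS}, on Vafa's relations among the twists \cite{Vaf}, and on Galois symmetry \cite{CG,DLN}.

\part{Background Review}

\section{Modular Categories}

\subsection{The fusion ring and its codegrees}

Let $\C$ be a modular fusion category over $\CC$. It need not be unitary. Simple objects are denoted by $X,Y,Z$, their dimensions by $d_X$ and their twists by $\theta_X=e^{2\pi i h_X}$. We put ${\cal D}=(\sum d_X^2)^{1/2}$ and write $S$ for the unitary $S$-matrix. The central charge is defined modulo $8$ by
$$ e^{2\pi i c/8}={\cal D}^{-1}\sum_X d_X^2\theta_X . $$
The numbers $c$ and $h_X$ are rational. Throughout, {\em $q$ is the denominator of $c/2$}.

The characters of the fusion ring $R$ are $\chi_Y(X)=S_{XY}/S_{1Y}$. They are pairwise distinct, they separate the elements of $R\otimes\CC$, and their values are cyclotomic integers. One has $\chi_Y(X^*)=\overline{\chi_Y(X)}$ and
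\begin{equation}\label{orth}
\sum_X\chi_Y(X)\chi_Z(X^*)=\delta_{YZ}\,f_Y,\qquad f_Y={\cal D}^2/d_Y^2 .
\end{equation}
The positive algebraic integers $f_Y$ are called {\em formal codegrees} \cite{Ost}. They are the values of the characters on the element $L=\sum_X XX^*$.

The state space of a surface of genus $g$ with insertions $X_1,\dots,X_n$ has dimension equal to the coefficient of $1$ in $L^gX_1\cdots X_n$. This is the {\em Verlinde number}
\begin{equation}\label{verl}
N_g(X_1,\dots,X_n)=\sum_Y f_Y^{\,g-1}\,\chi_Y(X_1)\cdots\chi_Y(X_n).
\end{equation}
For $n=0$ we write $N_g$.

\subsection{Two arithmetic properties}

Define an additive map $\Theta:R\to R\otimes\QQ/\ZZ$ by $\Theta(X)=h_XX$ on simple objects. The determinant of the lantern relation on the spaces ${\rm Hom}(W,X\otimes Y\otimes Z)$ gives Vafa's relations \cite{Vaf,Eti}. In terms of $\Theta$ they say that, for all $x,y,z\in R$,
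\begin{equation}\label{vafa}
\Theta(xyz)+yz\,\Theta(x)+xz\,\Theta(y)+xy\,\Theta(z)=x\,\Theta(yz)+y\,\Theta(xz)+z\,\Theta(xy).
\end{equation}

The second property is Galois symmetry (\cite{CG} and \cite[Theorem II]{DLN}). Put $t_X=\theta_Xe^{-2\pi i c/24}$. For every $\sigma\in{\rm Gal}(\overline\QQ/\QQ)$ there is a permutation $\hat\sigma$ of the simple objects with
\begin{equation}\label{galois}
\sigma\circ\chi_Y=\chi_{\hat\sigma Y},\qquad S_{\hat\sigma X,Y}=\pm S_{X,\hat\sigma Y},\qquad t_{\hat\sigma X}=\sigma^2(t_X).
\end{equation}

\section{Moduli Spaces of Curves}

In this section $g\geq3$. We regard $\M_{g,n}\subset\bM_{g,n}$ as stacks. The orbifold fundamental group of $\M_{g,n}$ is the pure mapping class group $\Gamma_{g,n}$. We write $\la_i$ for the Chern classes of the Hodge bundle, $\la=\la_1$, and $\psi_i$ for the class of the cotangent line at the $i$-th point.

\subsection{Central extensions of mapping class groups}

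The group $H^2(\Gamma_{g,n};\ZZ)$ is free with basis $\la,\psi_1,\dots,\psi_n$ \cite{Har,AC1}. The determinant of the Hodge bundle and the $n$ cotangent lines define a principal $(\CC^\times)^{n+1}$-bundle over $\bM_{g,n}$. Let $\tG_{g,n}$ be the fundamental group of its restriction to $\M_{g,n}$. This is the central extension of $\Gamma_{g,n}$ by $\ZZ^{n+1}$ determined by the classes $\la,\psi_1,\dots,\psi_n$. The positive loops in the fibre are denoted by $z_0,\dots,z_n$.

\begin{defn} {\em (Type and slope)}
A finite-dimensional complex representation of $\tG_{g,n}$ has {\em type} $(a;h_1,\dots,h_n)\in\QQ^{n+1}$ if $z_0$ acts by the scalar $e^{2\pi i a}$ and $z_j$ by the scalar $e^{2\pi i h_j}$ for $j\geq1$. The corresponding {\em slope} is the class
$$ x=a\la+h_1\psi_1+\dots+h_n\psi_n . $$
\end{defn}

The type is determined only modulo $\ZZ^{n+1}$, and everything below holds for each choice. For $g\geq4$ the group $\tG_{g,0}$ is the universal central extension of $\Gamma_{g,0}$ \cite{KS}. Hence every projective representation of $\Gamma_{g,0}$ lifts to it, and the denominator of $a$ is the order of its multiplier in $H^2(\Gamma_{g,0};\CC^\times)$.

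Let us recall how modular categories fit into this picture \cite[Chapter IV]{Tur}. The state space with insertions $X_1,\dots,X_n$ carries a linear action of a central extension by $\ZZ$ of the mapping class group with framed marked points. The extension is pulled back from $\Gamma_{g,0}$, where its class is the signature class $\pm4\la$ \cite{MR,GM}. Its central generator acts by $e^{2\pi i c/8}$, and a full rotation of the $j$-th framing acts by $\theta_{X_j}^{\pm1}$. Thus the state space is a representation of $\tG_{g,n}$ of type
\begin{equation}\label{type}
(\pm c/2;\ \pm h_{X_1},\dots,\pm h_{X_n}).
\end{equation}
The last $n$ signs agree with each other. Apart from this, the signs depend on conventions and will play no role.

\subsection{Hodge integrals}

We say that a class on $\bM_{g,n}$ {\em vanishes on the boundary} if its pullback under the gluing map of each boundary divisor is zero in rational cohomology. Put
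$$ \omega_g=\la_g\la_{g-1} . $$
The class $\la_g$ is zero on curves with a non-separating node. On curves with two components of positive genera, $\omega_g$ is zero by Mumford's relation $\la_\gamma^2=0$ in genus $\gamma>0$. So $\omega_g$ vanishes on the boundary of $\bM_{g,0}$ \cite{Fab}. On $\bM_{g,2}$ there is one further divisor, where both points lie on a rational tail, and there $\psi_1=0$. Hence $\psi_1\omega_g$ vanishes on the boundary of $\bM_{g,2}$.

Faber's formula \cite{GP,LX,BS} states that for $k_i\geq1$ with $\sum k_i=g+n-2$,
\begin{equation}\label{faber}
\int_{\bM_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,\omega_g=b_g\,\frac{(2g-3+n)!}{\prod_i(2k_i-1)!!},\qquad b_g=\frac{|B_{2g}|}{2^{2g-1}(2g)!}.
\end{equation}
Here $B_{2g}$ is the Bernoulli number. With $(-1)!!=1$, the formula remains valid if exactly one exponent, say $k_n$, is zero. This follows by induction on $n$ from the string equation, because $\sum_{i<n}(2k_i-1)=2g-3+n$.

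We also use two standard properties of the class $\kappa_1$ \cite{AC2,KMZ}. First, $\kappa_1-12\la-\sum\psi_i$ is a combination of boundary divisors. Second, let $\phi(z)=z(1-e^{-wz})$. Then for any polynomial $P$ in $\psi_1,\dots,\psi_n$ and the $\la_i$,
\begin{equation}\label{kappa}
\int_{\bM_{g,n}}e^{w\kappa_1}P=\sum_{\nu\geq0}\frac1{\nu!}\int_{\bM_{g,n+\nu}}P\ \phi(\psi_{n+1})\cdots\phi(\psi_{n+\nu}).
\end{equation}

\section{Summary of Results}

\subsection{Projective representations}

Our constants involve Minkowski's number
$$ \mu_g=\prod_p p^{\,\sum_{j\geq0}\lfloor 2g/(p^j(p-1))\rfloor}, $$
where $p$ runs through the primes. For $g\geq3$ we set
\begin{equation}\label{const}
K_g=\frac{|B_{2g}|}{4g\,(2g-1)!!},\qquad A_g=\mu_gK_g\,\frac{((g-2)!)^2}{8(g-1)\,12^{g-2}} .
\end{equation}
For instance, $A_3=2$, $A_4=32$ and $A_5=960$.

\begin{theo} {\em (Dimension of a projective representation)} \label{thproj}
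For $g\geq3$ the number $A_g$ is an integer. If $z_0$ acts in an $N$-dimensional representation of $\tG_{g,0}$ by a scalar of order $q$, then
$$ q^{g-2}\ \mbox{ divides }\ A_gN . $$
\end{theo}

No field theory is assumed here. The theorem applies equally to each subquotient of a quantum representation, semisimple or not. The exponent $g-2$ cannot be replaced by $g$, whatever nonzero constant is used in place of $A_g$.

\subsection{Modular categories}

Fix a prime $p$, and let $v$ be any extension of the $p$-adic valuation to $\overline\QQ$, normalized by $v(p)=1$. Put
$$ \ve_2=4,\qquad \ve_3=1,\qquad \ve_p=\frac{3p-1}{(p-1)^2}\ \mbox{ for } p\geq5 . $$
For $k\geq1$ define
$$ \alpha(p,k)=\left\{\begin{array}{ll} 1-\frac{2}{p-1} & \mbox{ if } p\geq5 \mbox{ and } k=1,\\[1mm] \max(1,\,k-\ve_p) & \mbox{ otherwise.}\end{array}\right. $$

\begin{theo} {\em (Divisibility of codegrees)} \label{thcodeg}
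Let $\C$ be a modular category, and suppose that $k=v(q)\geq1$. Then $v(f_Y)\geq\alpha(p,k)$ for every simple object $Y$.
\end{theo}

\begin{theo} {\em (Divisibility of Verlinde numbers)} \label{thverl}
Let $X_1,\dots,X_n$ be arbitrary simple objects of a modular category, $n\geq0$.
\begin{enumerate}
\item For $g\geq3$, the number $N_g(X_1,\dots,X_n)$ is divisible by $q$.
\item For $g\geq1$, it is divisible by $\prod p^{\lceil(g-1)\alpha(p,k)\rceil}$. The product runs over the prime powers $p^k>1$ which exactly divide $q$.
\end{enumerate}
\end{theo}

The constant $\alpha(p,1)$ is optimal for every $p$. For $p\geq5$ and $k=1$, the power of $p$ in the second statement is optimal in every genus. In general $\alpha(p,k)$ is within $(p+1)/(p-1)^2$ of the optimal constant for odd $p$, and within $3$ for $p=2$.

The same method applies to the twists in place of the central charge.

\begin{theo} {\em (Zeros of the $S$-matrix)} \label{thzero}
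If $p^m$ divides the order of $\theta_X$ and $S_{XY}\neq0$, then $v(f_Y)\geq m-\ve_p-v(12)$.
\end{theo}

\subsection{Comparison with earlier work}

The first part of Theorem \ref{thverl} is due to Kong and Wen for $n=0$ \cite{KW}. Ando and Thorngren extended it to abelian insertions and conjectured the general case, which they tested numerically \cite[Section 3]{AT}. This part is easy: like their results, it uses only a determinant. A determinant produces one factor of $q$. Applying it to disjoint subsurfaces of genus three gives $q^{\lfloor g/3\rfloor}$, about one third of the exponent found here.

Known results on the divisibility of ${\cal D}^2$, such as \cite{Eti} and the Cauchy theorem of \cite{BNRW}, concern the codegree $f_1$. Every $f_Y$ divides $f_1$, and the Verlinde numbers are governed by the codegrees of {\em smallest} valuation. So those results do not give Theorem \ref{thverl}.

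For the double of a finite group $G$, Theorem \ref{thzero} corresponds to a result of Wilde \cite{Wil}, which holds without any loss at small primes. He showed that if an irreducible character $\chi$ does not vanish at an element, then the order of that element divides $(|G|/\chi(1))^2$.

The Chern character of Wess--Zumino--Witten conformal blocks, including its boundary terms, was computed in \cite{MOPPZ}. Integrality of Chern classes is a familiar obstruction in the period-index problem for Brauer classes \cite{Kre}. Our observation is that pairing with $\omega_g$ removes all boundary terms and leaves a Chern number which depends only on the dimension and the slope.

\part{Proofs of the Divisibility Theorems}

We proceed from general representations to modular categories. Section 5 shows that certain integrals of powers of the slope, multiplied by the dimension, are integers. Section 6 evaluates these integrals. In Section 7 we let the genus tend to infinity in order to isolate a single codegree, and then treat codegrees of small valuation by a separate argument.

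\section{Chern Numbers of a Representation}

Throughout this section $g\geq3$, and $\rho$ is a representation of $\tG_{g,n}$ of dimension $N$, type $(a;h_1,\dots,h_n)$ and slope $x$.

\subsection{The first Chern class}

\begin{lemma} \label{lemdet}
The numbers $Na$ and $Nh_j$ are integers.
\end{lemma}

\pf The homomorphism $\ZZ^{n+1}\to\CC/\ZZ\cong\CC^\times$ with values $Na,Nh_1,\dots,Nh_n$ extends to the character $\det\rho$ of $\tG_{g,n}$. Hence it sends the class of the central extension to zero in $H^2(\Gamma_{g,n};\CC/\ZZ)$. This means that $Nx$ is an integral class. Since $\la,\psi_1,\dots,\psi_n$ form a basis of the integral cohomology, the lemma follows.

\medskip
In view of (\ref{type}), this proves the first part of Theorem \ref{thverl}. The coefficient of $X^*$ in $L^3$ is $N_3(X)$. We therefore have
\begin{equation}\label{Lcube}
L^3\in qR .
\end{equation}

\subsection{Higher Chern classes}

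\begin{prop} {\em (Integrality)} \label{propint}
Let $j\geq1$. Let $\omega$ be a homogeneous polynomial in the classes $\la_i,\psi_i$ with integer coefficients, of complex degree $3g-3+n-j$, which vanishes on the boundary. Then
$$ \mu_g\,N\int_{\bM_{g,n}}x^j\,\omega\ \in\ \ZZ . $$
\end{prop}

\pf We first replace the stack by a variety. Let $\ell$ be an odd prime. The normalization of $\bM_{g,0}$ in the moduli space of smooth curves with symplectic level $\ell$ structure is a projective variety \cite{De3}. The forgetful map $\bM_{g,n}\to\bM_{g,0}$ is representable and projective. Taking the fibre product and resolving singularities, we obtain a smooth projective variety $\overline U$ and a morphism $\overline U\to\bM_{g,n}$ of degree
$$ d_\ell=|{\rm Sp}(2g,{\mathbb F}_\ell)|=\ell^{g^2}\prod_{i=1}^g(\ell^{2i}-1). $$
We may assume that the preimage $U$ of $\M_{g,n}$ is the complement of a simple normal crossings divisor. Classes pulled back to $\overline U$ will keep their names.

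Next we construct a vector bundle $V$ on $\overline U$ such that
\begin{equation}\label{chern}
{\rm ch}(V)|_U=Ne^{\pm x}|_U .
\end{equation}
Let $P\to\overline U$ be the pullback of the principal bundle of Section 3.1, and write its structure group as $T=\CC^{n+1}/\ZZ^{n+1}$. The representation $\rho$ defines a flat bundle on $P|_U$. By \cite[II.5.4]{De1} it extends to a holomorphic vector bundle ${\cal V}$ on $P$ with a flat logarithmic connection $\nabla$.

The vector fields which generate the action of $T$ are tangent to the boundary. So $\nabla$ has no poles along them, and parallel transport defines an action of $\CC^{n+1}$ on ${\cal V}$. The generators of $\ZZ^{n+1}$ act by the scalars $\rho(z_i)$ over $U$, and by continuity everywhere. Multiply the action by the character
$$ (s_0,\dots,s_n)\mapsto\exp\bigl(-2\pi i(as_0+h_1s_1+\dots+h_ns_n)\bigr). $$
The new action factors through $T$. Therefore ${\cal V}$ descends to a bundle $V$ of rank $N$ on $\overline U$.

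Choose a principal connection $(\eta_0,\dots,\eta_n)$ on $P$. Over $U$, the connection
$$ \nabla+2\pi i(a\eta_0+h_1\eta_1+\dots+h_n\eta_n) $$
is $T$-invariant, and its parallel transport along the fibres is the new action. It thus descends to $V|_U$. Its curvature is the scalar form $2\pi i\,d(a\eta_0+\sum h_i\eta_i)$, which proves (\ref{chern}).

The class $j!\,{\rm ch}_j(V)$ is a polynomial in the Chern classes of $V$ with integer coefficients. By (\ref{chern}), the difference
$$ \beta=j!\,{\rm ch}_j(V)-N(\pm x)^j $$
restricts to zero in $H^*(U;\QQ)$. According to \cite[Corollary 8.2.8]{De2}, such a class is a sum of Gysin images of classes on the components $D$ of $\overline U\setminus U$.

Each $D$ maps into a boundary divisor of $\bM_{g,n}$. Choose a smooth projective variety $D'$ and a surjection $D'\to D$ such that the composite map lifts to the source of the gluing map. Then $\omega$ is zero on $D'$. The map $H^*(D;\QQ)\to H^*(D';\QQ)$ is injective, so $\omega|_D=0$. The projection formula now gives $\int_{\overline U}\beta\,\omega=0$, and hence
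$$ d_\ell\,N\int_{\bM_{g,n}}x^j\omega=\pm\int_{\overline U}j!\,{\rm ch}_j(V)\,\omega\ \in\ \ZZ . $$

It remains to find, for each prime $p$, an $\ell$ with $v(d_\ell)=v(\mu_g)$. This is Minkowski's classical argument. For odd $p$, take $\ell$ to be a primitive root modulo $p^2$. Then $v(\ell^{2i}-1)$ equals $1+v(i)$ if $p-1$ divides $2i$, and is zero otherwise. For $p=2$, take $\ell=3$, so that $v(\ell^{2i}-1)=3+v(i)$. In both cases the sum over $i\leq g$ is $v(\mu_g)$. The proposition is proved.

\section{Evaluation of the Chern Numbers}

We now apply Proposition \ref{propint} to the two classes of Section 3.2 which vanish on the boundary. The integral with two marked points splits into linear factors, and the integral without marked points can be read off from it.

\subsection{A product formula}

\begin{prop} {\em (Powers of the slope)} \label{propprod}
Put $\psi=\psi_1+\psi_2$. For all $a$ and $h$,
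\begin{equation}\label{two}
\int_{\bM_{g,2}}(a\la+h\psi)^{g-1}\,\psi_1\omega_g=K_g\prod_{i=1}^{g-1}\Bigl(h+\frac{i^2-1}{12}\,a\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{zero}
\int_{\bM_{g,0}}\la^{g-2}\omega_g=A_g/\mu_g .
\end{equation}
\end{prop}

Formula (\ref{zero}) is equivalent to Faber's expression for $\kappa_1^{g-2}$ \cite{Fab}.

\medskip
\pf Consider the integral
$$ J=\int_{\bM_{g,2}}e^{w\kappa_1+u\psi}\,\psi_1\omega_g , $$
which is a homogeneous polynomial of degree $g-1$ in $u$ and $w$. We expand it by (\ref{kappa}). Only $\psi_2$ can occur with exponent zero, so (\ref{faber}) applies to every term. Let a variable $t$ record the degree in $u,w$, and substitute $2wt=y^2$ and $u=\beta^2w$. The first point, the second point and each additional point contribute, respectively,
\begin{eqnarray*}
\sum_{i\geq0}\frac{(ut)^i}{i!\,(2i+1)!!}&=&\frac{\sinh\beta y}{\beta y},\\
\sum_{i\geq0}\frac{(ut)^i}{i!\,(2i-1)!!}&=&\cosh\beta y,\\
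-\sum_{i\geq1}\frac{(-wt)^i}{i!\,(2i+1)!!}&=&1-\frac{\sin y}{y}.
\end{eqnarray*}
The sum over the number of additional points is
$$ \sum_{\nu\geq0}\frac{(2g-1+\nu)!}{\nu!}\Bigl(1-\frac{\sin y}y\Bigr)^\nu=(2g-1)!\,\Bigl(\frac y{\sin y}\Bigr)^{2g}. $$
Taking the coefficient of $t^{g-1}$, we find
$$ J=b_g\,(2g-1)!\,(2w)^{g-1}\,r_g,\qquad r_g={\rm Res}_{y=0}\,\frac{\sinh2\beta y}{2\beta\,\sin^{2g}y}\,dy . $$
Clearly $r_1=1$. The identity
$$ (\sin^{-2i}y)''=2i(2i+1)\sin^{-2i-2}y-4i^2\sin^{-2i}y $$
and two integrations by parts give $2i(2i+1)\,r_{i+1}=4(\beta^2+i^2)\,r_i$. Consequently
$$ J=8^{g-1}b_g\prod_{i=1}^{g-1}(u+i^2w). $$
Since $\psi_1\omega_g$ vanishes on the boundary, we may replace $\kappa_1$ by $12\la+\psi$ in $J$. Now put $w=a/12$ and $u=h-a/12$. As $(g-1)!\,8^{g-1}b_g=K_g$, we obtain (\ref{two}).

To prove (\ref{zero}), compare the coefficients of $h\,a^{g-2}$ in (\ref{two}). By the string and dilaton equations, $\psi_1^2+\psi_1\psi_2$ pushes forward to the constant $2g(2g-2)$ on $\bM_{g,0}$. Also $\prod_{i=2}^{g-1}(i^2-1)=(g-2)!\,g!/2$. Hence
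$$ 4g(g-1)^2\int_{\bM_{g,0}}\la^{g-2}\omega_g=K_g\,\frac{(g-2)!\,g!}{2\cdot12^{g-2}} . $$
This is (\ref{zero}).

\subsection{Consequences for representations}

\noindent{\sc Proof of Theorem \ref{thproj}:} Apply Proposition \ref{propint} with $n=0$, $j=g-2$ and $\omega=\omega_g$. By (\ref{zero}), the number $A_gNa^{g-2}$ is an integer. The trivial representation with the choice $a=1$ shows that $A_g\in\ZZ$. In general $a$ has denominator $q$, and the theorem follows.

\medskip
In the same way, take $n=2$, $j=g-1$ and $\omega=\psi_1\omega_g$. For an $N$-dimensional representation of $\tG_{g,2}$ of type $(a;h,h)$ we get
\begin{equation}\label{twoint}
N\mu_gK_g\prod_{i=1}^{g-1}\Bigl(h+\frac{i^2-1}{12}\,a\Bigr)\ \in\ \ZZ .
\end{equation}

We shall need the $p$-adic size of the constants in large genus.

\begin{lemma} \label{lemsize}
Let $g$ tend to infinity through the multiples of $p-1$. Then $v(A_g)$ and $v(\mu_gK_g)$ are both at most $\ve_pg+O(\log g)$.
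\end{lemma}

\pf By the von Staudt--Clausen theorem, $v(B_{2g})=-1$. The definition of $\mu_g$ gives $v(\mu_g)\leq2gp/(p-1)^2$. Legendre's formula gives $v(g!)=g/(p-1)+O(\log g)$, and for odd $p$ the same estimate holds for $v((2g-1)!!)$. Thus $v(\mu_gK_g)\leq\gamma_pg+O(\log g)$, where $\gamma_2=4$ and $\gamma_p=(p+1)/(p-1)^2$ for odd $p$. By (\ref{const}), the corresponding coefficient for $A_g$ is
$$ \gamma_p+\frac2{p-1}-v(12)=\ve_p . $$
Finally, $\gamma_p\leq\ve_p$ in all cases.

\section{The Codegrees of a Modular Category}

In this section $\C$ is a modular category and $k=v(q)$. The estimates of Section 6 are asymptotic in the genus. The Verlinde formula converts them into exact statements about the codegrees, and these in turn control every genus and all insertions.

\subsection{The limit of large genus}

\begin{lemma} \label{lemsum}
Let $X$ be a simple object. Suppose that $v(N_g(X,X^*))\geq\alpha g-O(\log g)$ as $g$ tends to infinity through the multiples of $p-1$. Then $v(f_Y)\geq\alpha$ for every $Y$ with $S_{XY}\neq0$.
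\end{lemma}

\pf Let $\varphi_1,\dots,\varphi_s$ be the distinct values of $f_Y$ on such objects $Y$. By (\ref{verl}),
$$ u_g:=N_g(X,X^*)=\sum_{i=1}^s c_i\,\varphi_i^{\,g-1},\qquad c_i=\sum_{f_Y=\varphi_i}|\chi_Y(X)|^2>0 . $$
The $\varphi_i$ are positive real numbers, so their $(p-1)$-th powers are distinct. Inverting a Vandermonde matrix, we express $\varphi_i^{\,g-1}$ as a linear combination of $u_g,u_{g+(p-1)},\dots,u_{g+(s-1)(p-1)}$ with algebraic coefficients independent of $g$. Hence $(g-1)v(\varphi_i)\geq\alpha g-O(\log g)$. Dividing by $g$ gives the claim.

\medskip
By Theorem \ref{thproj}, formula (\ref{type}) and Lemma \ref{lemsize}, we have $v(N_g)\geq(k-\ve_p)g-O(\log g)$ along the multiples of $p-1$. Since $S_{1Y}\neq0$ for all $Y$, the lemma with $X=1$ yields
\begin{equation}\label{main}
v(f_Y)\geq k-\ve_p\quad\mbox{ for all } Y .
\end{equation}

\noindent{\sc Proof of Theorem \ref{thzero}:} We may assume that $p^m$ exactly divides the order of $\theta_X$. If $m\leq k+v(12)$, the assertion follows from (\ref{main}). Otherwise apply (\ref{twoint}) to the state space with insertions $X,X^*$, which have equal twists. Here $v(h)=-m$ and $v(a/12)\geq-k-v(12)>-m$. So each factor of the product has valuation exactly $-m$. By Lemma \ref{lemsize},
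$$ v(N_g(X,X^*))\geq(m-\ve_p)g-O(\log g) $$
along the multiples of $p-1$. Lemma \ref{lemsum} then gives $v(f_Y)\geq m-\ve_p$.

\subsection{Codegrees of small valuation}

The estimate (\ref{main}) is weak when $p^k$ is small. It is complemented by the following result. The proof follows the classical treatment of characters of defect zero: a codegree of small valuation gives a $p$-adically integral idempotent.

\begin{prop} {\em (Small codegrees)} \label{propsmall}
Suppose that $k\geq1$ and $v(f_Y)<1$. Then $p\geq5$, $k=1$ and $v(f_Y)\geq1-\frac2{p-1}$.
\end{prop}

\pf Embed $\overline\QQ$ in $\overline\QQ_p$ compatibly with $v$. Write $\chi=\chi_Y$, $f=f_Y$ and $R_p=R\otimes\ZZ_p$. Let $F$ be the field generated over $\QQ_p$ by the values of $\chi$. It lies in a cyclotomic extension of $\QQ_p$. For $z\in F$ put
$$ E(z)=\sum_X{\rm Tr}_{F/\QQ_p}\Bigl(\frac{z\,\chi(X^*)}{f}\Bigr)\,X\ \in\ R\otimes\QQ_p . $$
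The characters $\sigma\circ\chi$ with $\sigma\in{\rm Gal}(F/\QQ_p)$ are distinct. By (\ref{orth}), the character $\sigma\circ\chi$ takes the value $\sigma(z)$ on $E(z)$, and all other characters take the value zero.

If $z/f$ lies in the inverse different of $F$, then $E(z)\in R_p$, and so $z=\chi(E(z))$ is integral. Hence $f$ lies in the different. The different of a wildly ramified extension of $\QQ_p$ has valuation at least $1$. That of a tame extension with ramification index $e$ has valuation $1-1/e$. We conclude that $F$ is tame and
\begin{equation}\label{diff}
v(f)\geq1-1/e .
\end{equation}

Let $p=2$. A tame subfield of a cyclotomic extension of $\QQ_2$ is unramified, so $v(f)$ is an integer and must be zero. But (\ref{Lcube}) gives $3v(f)\geq k>0$. This contradiction shows that $p$ is odd.

Now consider the nonzero idempotent $E=E(1)$. Its coefficients lie in $\QQ_p$ and have valuation greater than $-1$. Hence $E\in R_p$, and being a nonzero idempotent it does not lie in $pR_p$. Extend $\Theta$ to a $\ZZ_p$-linear map $R_p\to R\otimes\QQ_p/\ZZ_p$. Relation (\ref{vafa}) with $x=y=z=E$ gives
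$$ \Theta(E)=0 . $$

Take any $\sigma\in{\rm Gal}(\overline\QQ_p/F)$ and put $X=\hat\sigma1$. Since $\hat\sigma Y=Y$, formula (\ref{galois}) shows that $\chi(X)=\pm1$. Therefore $EX=\pm E$. In relation (\ref{vafa}) with $x=y=E$ and $z=X$, all terms but one are now zero, and we are left with
$$ 0=E\,\Theta(X)=\pm h_XE\quad\mbox{ in } R\otimes\QQ_p/\ZZ_p . $$
So $h_X\in\ZZ_p$. In other words, $\theta_X=\sigma^2(t_1)/t_1$ has order prime to $p$.

Let $\zeta$ be the $p$-primary part of the root of unity $t_1=e^{-2\pi ic/24}$. Its order is $p^{k+v(3)}$. We have shown that $\sigma^2(\zeta)=\zeta$. As $p$ is odd, this implies $\sigma(\zeta)=\zeta^{\pm1}$. Since $\sigma$ was arbitrary, $F$ contains $\zeta+\zeta^{-1}$. Thus $e$ is divisible by $p^{k+v(3)-1}(p-1)/2$. Tameness forces $k=1$ and $p\neq3$. Finally, $e\geq(p-1)/2$, and (\ref{diff}) gives the stated bound.

\medskip
\noindent{\sc Proof of Theorems \ref{thcodeg} and \ref{thverl}:} Theorem \ref{thcodeg} is the combination of (\ref{main}) and Proposition \ref{propsmall}. It implies that each term of (\ref{verl}) has valuation at least $(g-1)\alpha(p,k)$. The sum is a rational integer, so the exponent may be rounded up. This is the second part of Theorem \ref{thverl}. The first part was proved in Section 5.1.

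\section{Examples and Optimality}

The bounds can be tested on Chern--Simons theories of rank one. For odd $r\geq3$, let $\C_r$ be the modular category of integer spin representations of $SU(2)$ at level $r-2$. It has $c/2\equiv-3/r$ modulo $\ZZ$, and its codegrees are
$$ f_j=\frac r{4\sin^2(\pi j/r)},\qquad 1\leq j\leq\frac{r-1}2 . $$

\subsection{The rate of growth}

For $r=p^n$ and $j=p^{n-1}$ we have $v(f_j)=n-2/(p-1)$. If $p\geq5$, the choice $n=k$ gives $q=p^k$ and a codegree of valuation $k-2/(p-1)$. If $p=3$, the choice $n=k+1$ gives $q=3^k$ and a codegree of valuation $k$.

For $p=2$ we use the full $SU(2)$ theory. At level $1$ it has $q=2$ and both codegrees equal to $2$. At level $2^k-2$ with $k\geq2$ it has $q=2^k$, and the object of middle spin has codegree $2^{k-1}$.

Comparing these values with $\alpha(p,k)$ gives the statements about the optimal constant in Section 4.2. By Lemma \ref{lemsum}, the same examples limit the rate at which $v(N_g)$ can be guaranteed to grow.

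\subsection{Fixed genus}

Let $r=p\geq5$ be prime and $e=(p-1)/2$. The dimension character identifies $R$ with the ring of integers $\ZZ[2\cos(2\pi/p)]$, in which $p$ is totally ramified with index $e$. The element $L$ generates the $(e-1)$-th power of the prime ideal above $p$. The greatest common divisor of the numbers $N_g(X)$ is the largest integer which divides $L^g$ in $R$. It equals
$$ p^{\lfloor g(e-1)/e\rfloor}=p^{\lceil(g-1)(e-1)/e\rceil}=p^{\lceil(g-1)\alpha(p,1)\rceil}. $$
So the second part of Theorem \ref{thverl} is attained in every genus.

Finally, fix $g\geq3$ and let $r$ vary. The residue theorem gives
$$ N_g=-\frac12\Bigl(\frac r4\Bigr)^{g-1}\,{\rm Res}_{y=0}\,\frac{r\cot ry}{\sin^{2g-2}y}\,dy . $$
The residue is a polynomial in $r$ with rational coefficients. Its constant term is the coefficient of $y^{2g-2}$ in $(y/\sin y)^{2g-2}$, which is positive. Hence for all large primes $r=q$, the number $N_g$ is divisible by $q^{g-1}$ but not by $q^g$. This justifies the remark after Theorem \ref{thproj}.

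\section{Comments and Open Problems}

Two questions are left open by our results.

The first is the exact constant in Theorem \ref{thcodeg} for higher prime powers. For $p\geq5$ and $k\geq2$ we have placed it between $k-\ve_p$ and $k-2/(p-1)$. We expect the upper value to be correct, as it is for $k=1$. The difference is the number $\gamma_p$ in the proof of Lemma \ref{lemsize}, which comes from the degree of the cover used in Proposition \ref{propint}.

The second concerns general projective representations. The best exponent in Theorem \ref{thproj} is either $g-2$ or $g-1$. Our method cannot reach $g-1$, because $\la^{g-1}\omega_g$ vanishes for dimension reasons. It would be interesting to know whether every projective representation nevertheless obeys the stronger bound.

\end{document}
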